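# A Gate-Optimal Multi-solution Grover Search Algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grover's search can list all $s$ solutions among $N=2^r$ items with $O(\sqrt{sN})$ oracle calls. Known methods, however, spend a growing number of gates between calls, both on diffusion and on excluding solutions already found. Without quantum random access memory (QRAM), the best gate bound we know for a query-optimal algorithm is $O(\sqrt{sN}\log^3 s\log N)$. This article presents Audited Multi-solution Grover Search (AMGS), which removes the overhead entirely. For every $1\le s\le N$ and every placement of the solutions, AMGS lists them all with $O(\sqrt{sN})$ oracle calls and $O(\sqrt{sN})$ elementary gates. Both counts are optimal up to constant factors. The algorithm is not told $s$, uses $O(\log N)$ qubits and no QRAM, and can reach failure probability $\exp(-s^{1/64})$ within these bounds. Its main ingredient is a test that detects missing solutions by searching coherently for a region whose true count differs from its recorded count.

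## 1 Introduction

Grover's search [1] finds a marked item among $N=2^r$ candidates with $O(\sqrt N)$ oracle calls and $O(\sqrt N\log N)$ further gates. When all $s$ marked items are wanted, the optimal number of calls is $\Theta(\sqrt{sN})$. It is attained by searching repeatedly and unmarking each solution once it is found [2].

The gate count of this method scales badly. Every iteration applies a diffuser to all $r$ qubits and compares the address, in superposition, with the list of known solutions.

Konar, Hafeez and Aggarwal [3] address circuit cost with Bi-directional Multi-solution Grover Search (BMGS). It divides the address into $d$ segments and applies small oracles and diffusers to windows of $k$ qubits. They give an average complexity of $O(\sqrt{sN})$, assuming that the solutions are well distributed and that segments are searched in parallel. Their derivation takes $s\le d<r/k$, so it covers fewer than $\log_2N$ solutions. It also needs oracles that recognize a window of a target, which a black box for whole addresses does not supply.

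We obtain a constant number of gates per call without these assumptions. The contributions are as follows.

1. AMGS lists an arbitrary, unknown number $s\ge1$ of solutions with $O(\sqrt{sN})$ operations in total, using only the standard oracle (Theorem 1). The cost bound holds on every input and every execution.
2. This removes the factor $\log^3s\log N$ from the gate bound of van Apeldoorn, Gribling and Nieuwboer [4], and matches the lower bound (Corollary 1).
3. Hadamard, NOT, CNOT and Toffoli gates suffice, even if they must act on neighbouring qubits of a line (Corollary 2).

## 2 Related Works

De Graaf and de Wolf [2] find all solutions with certainty in $O(\sqrt{sN})$ queries, given an upper bound $s$. Without QRAM, a direct implementation takes $O(s^{3/2}\sqrt N\log N)$ gates. The closest work to ours is [4]. When $s=\Omega(\log^3(s/\delta))$, it achieves failure probability $\delta$ with $O(\sqrt{sN})$ queries and $O(\sqrt{sN}\log^3s\log N)$ gates. Guo's Depth-First Grover Search (DFGS) [5] has average complexity $O(s\sqrt N)$. Recently, Guțoiu, Ciobanu and Popescu [6] optimized complete search in a model that neglects the gates needed to exclude tested items.

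For a unique solution, Grover [7] and Arunachalam and de Wolf [8] reduced the gate overhead, and Briański et al. [9] reached $O(\sqrt N)$ gates. Burke and McGoldrick [10] obtained that bound with segments of fixed size. Recursive amplification of this kind also appears in the spatial search of Aaronson and Ambainis [11]. Briański et al. further combined their recursion with Valiant–Vazirani hashing [12] to find *one* of $s$ solutions with $O(\sqrt{N/s}\log s)$ gates. Our Lemmas 1 and 6 are variants of their construction, proved here in the form we need.

We also borrow the splitting of a domain at known solutions [4], the dependence of the Grover angle on the number of solutions [13], linear combinations of unitaries [14], and amplitudes set by inequality tests [15]. Interleaving search with increasingly reliable checks is in the spirit of [16]. The new elements are the audit of Lemma 3 and the schedule that makes its total cost converge.

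### 2.1 Motivation

Divide the space into $s$ blocks of size $B=N/s$. An optimal algorithm can spend only $O(\sqrt B)$ operations per block and per solution. At that cost, ordinary search can fail in a block with constant probability. Repeating it until all blocks are reliable loses a factor $\log s$. Searching many blocks together for the few missed solutions saves queries, but requires the long list of known solutions in every iteration.

Our approach uses the fact that the list contains only true solutions. It is therefore complete in a region exactly when its *count* there is correct. A coherent search over regions then needs just one short number per region.

## 3 Audited Multi-solution Grover Search

Let $f:\{0,1\}^r\to\{0,1\}$, $\mathcal M=f^{-1}(1)$ and $s=|\mathcal M|$. The oracle $|x\rangle|y\rangle\mapsto|x\rangle|y\oplus f(x)\rangle$ acts on fixed wires. An *operation* is an oracle call, a Hadamard, NOT, CNOT or Toffoli gate, or a one-qubit measurement. *Cost* means the number of operations.

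As in [4], a classical controller tosses coins, stores a list $L\subseteq\mathcal M$, and chooses the operations. The list reaches the quantum computer only through gates, all of which are counted.

A *subcube* of dimension $n$ consists of the $2^n$ addresses with a given prefix of $r-n$ bits. It is *complete* if $L$ contains all its solutions. A procedure on a subcube starts and ends with that prefix in the address register and zeros elsewhere. Passing through consecutive subcubes increments the prefix like a binary counter, at amortized cost $O(1)$ per subcube.

AMGS uses three procedures. We state their guarantees here and prove them in Section 3.2. Each uses $O(r)$ qubits.

**Lemma 1 (Probe).** *For a subcube $Q$, $\mathrm{Probe}(Q)$ costs $O(\sqrt{|Q|})$ and returns a possibly empty set of solutions in $Q$. If $Q$ has $t\ge1$ solutions and $X$ is any set of them, an element of $X$ is returned with probability at least $|X|/(128t)$.*

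**Lemma 2 (Sweep).** *For $0<\varepsilon<1$, $\mathrm{Sweep}(Q,B,\varepsilon)$ divides $Q$ into subcubes of size $B$, called blocks, and reports distinct solutions one at a time. Each block is left with an unreported solution with probability at most $\varepsilon$. While at most $m$ solutions have been reported, the cost incurred is*
$$O\big((|Q|/B+m)\sqrt B\,\log(2/\varepsilon)\big).$$

Let $K\ge256$ be a power of four. A *cell* is a subcube of size $KB$, and a *group* is a subcube consisting of $K$ cells. A cell is *light* if it contains at most $K^{3/2}$ elements of $L$, and *heavy* otherwise.

**Lemma 3 (Audit).** *For a group $Q$, $\mathrm{Audit}(Q,L)$ costs $O(K^{7/4}\sqrt B\log K)$, leaves $L$ unchanged, and has the following properties.*

*(a) If some light cell is incomplete, it raises an alarm with probability at least $1/256$.*

*(b) If all light cells are complete, it raises an alarm with probability at most $K^{-3}$.*

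A group has $K^2$ blocks, so auditing it is cheaper than sweeping it by a power of $K$. The algorithm sweeps the whole space once, audits at rapidly growing scales, and repeats work only where needed. Define
$$\varepsilon_K=K^{-3}e^{-K^{1/16}},\qquad \rho_K=\big\lceil256\ln(2/\varepsilon_{K^2})\big\rceil .$$
For $K\ge256$ we have $\rho_K=O(K^{1/8})$ and $\rho_K\le K^2$.

**Algorithm 1: $\mathrm{AMGS}(\delta)$.** For $\sigma=1,2,4,\dots,N$:

1. Perform $\lceil4\sigma^{-1/64}\ln(2\sigma/\delta)\rceil$ independent executions of $\mathrm{Run}(\sigma)$.
2. If none returns OVERFLOW, output the union of their lists and stop.

**Algorithm 2: $\mathrm{Run}(\sigma)$.** Every solution reported by Sweep is inserted into $L$. As soon as $|L|>\sigma$, return OVERFLOW.

1. Set $L=\emptyset$, $B=N/\sigma$ and $K=256$.
2. Call $\mathrm{Sweep}(\{0,1\}^r,B,\varepsilon_{256}/256)$.
3. If $K^4>\sigma$, return $L$.
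4. *Stage $K$.* For each of the $\sigma/K^2$ groups $Q$, in order:
   - Call $\mathrm{Audit}(Q,L)$ independently $\rho_K$ times. Flag $Q$ if any call raises an alarm.
   - If more than $\sigma/K^{5/2}$ groups have been flagged in this stage, return $L$.
   - Select all cells of $Q$ if it is flagged, and only its heavy cells otherwise. On each selected cell $C$, call
   $$\mathrm{Sweep}\Big(C,\ \max\{1,B/\sqrt K\},\ \varepsilon_{K^2}/(2K^{5/2})\Big).$$
5. Replace $K$ by $K^2$ and go to step 3.

### 3.1 Computational Complexity Analysis of AMGS

**Lemma 4.** *On every input, every execution of $\mathrm{Run}(\sigma)$ costs $O(\sqrt{\sigma N})$.*

*Proof.* Step 2 has $\sigma$ blocks and reports at most $\sigma+1$ solutions. By Lemma 2 it costs $O(\sigma\sqrt B)=O(\sqrt{\sigma N})$.

In stage $K$, the audits cost
$$\frac{\sigma}{K^2}\cdot O(K^{1/8})\cdot O(K^{7/4}\sqrt B\log K)=O\big(\sigma\sqrt B\,K^{-1/8}\log K\big).\tag{1}$$

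A sweep of a selected cell that reports $m$ solutions costs
$$O\big((K^{3/2}+m)\sqrt B\,K^{-1/4}\cdot K^{1/8}\big).\tag{2}$$
For $B\ge\sqrt K$ this is Lemma 2. For $B<\sqrt K$ the blocks are single points and $m\le KB$. The cost is then $O(KB\cdot K^{1/8})$, and $KB\le K^{5/4}\sqrt B$ gives (2) again.

At most $\sigma/K^{3/2}$ heavy cells are swept, because $|L|\le\sigma$ until the run stops. The limit on flags allows at most $\sigma/K^{3/2}$ further cells. These cells are disjoint, so their values of $m$ sum to at most $\sigma+1$. By (2), the sweeps of the stage cost $O(\sigma\sqrt B\,K^{-1/8})$.

Finally, the sum of $K^{-1/8}\log K$ over $K=256,256^2,256^4,\dots$ converges. ∎

The next lemma is proved in Appendix B.

**Lemma 5.** *On every input, the probability that $\mathrm{Run}(\sigma)$ returns a list different from $\mathcal M$ is at most $\exp(-\sigma^{1/64}/4)$. OVERFLOW does not count as a list.*

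**Theorem 1.** *Let $0<\delta\le1/2$. For every $f$, $\mathrm{AMGS}(\delta)$ outputs a subset of $\mathcal M$, which equals $\mathcal M$ with probability at least $1-\delta$. It uses $O(\log N)$ qubits, and every execution costs*
$$O\left(\sqrt{(s+1)N}\,\Big(1+\frac{\log(1/\delta)}{(s+1)^{1/64}}\Big)\right).$$
*In particular, the cost is $O(\sqrt{sN})$ whenever $s\ge1$ and $\log(1/\delta)=O(s^{1/64})$.*

*Proof.* Only solutions enter $L$. A wrong output at a given $\sigma$ requires every execution at that value to return a wrong list. By Lemma 5 this has probability at most $\delta/(2\sigma)$. Summing over powers of two gives at most $\delta$.

Overflow is impossible once $\sigma\ge s$, so the algorithm stops at some $\sigma\le2(s+1)$. Since $\sigma^{-1/64}\ln(2\sigma)$ is bounded, Lemma 4 bounds the cost at $\sigma$ by
$$O\big(\sqrt N\,(\sigma^{1/2}+\sigma^{31/64}\log(1/\delta))\big).$$
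Both terms sum geometrically. ∎

### 3.2 Circuit Construction and Gate Complexity Analysis

Write $\mathcal O|x\rangle=(-1)^{f(x)}|x\rangle$ for the phase oracle. The standard facts (A1)–(A3) used below are stated in Appendix A.

#### 3.2.1 Segmented Amplification

Let $Q$ have dimension $n$. Call $a\ge0$ *admissible* if $n=a+4j$ for an integer $j\ge0$. Write a point of $Q$ as $(v,z)$. Here $z$ consists of the lowest $a$ bits, and $v$ consists of four-bit segments $v_1,\dots,v_j$, numbered upwards.

A binary $a\times4j$ matrix $F=(F_1,\dots,F_j)$ partitions $Q$ into the cosets
$$C_z=\{(v,z\oplus Fv):v\in\{0,1\}^{4j}\}.$$
Distinct points $(v,z)$ and $(v',z')$ share a coset exactly when $F(v\oplus v')=z\oplus z'$. This is impossible if $v=v'$. Hence, for uniformly random $F$,
$$\Pr[\text{two given distinct points share a coset}]\le2^{-a}.\tag{3}$$

Let $H_\ell$ apply Hadamard gates to $v_\ell$. Let $E_\ell$ map $z$ to $z\oplus F_\ell v_\ell$, using at most $4a$ CNOT gates. Let $R_\ell=2|0\rangle\langle0|-I$ act on segments $1,\dots,\ell$. Define
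$$A_0=I,\qquad V_\ell=A_{\ell-1}E_\ell H_\ell,\qquad A_\ell=V_\ell R_\ell V_\ell^\dagger\,\mathcal O\,V_\ell .$$

**Lemma 6.** *The circuit $A_j$ costs $O((a+1)3^j)$, and $A_j|0,z\rangle$ is supported on $C_z$. If $C_z$ contains exactly one solution, its amplitude has modulus $\alpha_j$, where $\alpha_j$ depends only on $j$ and*
$$\tfrac{17}{21}\big(\tfrac34\big)^j\le\alpha_j\le\big(\tfrac34\big)^j .$$

*Proof.* The costs satisfy $c_\ell\le3c_{\ell-1}+O(a+\ell)$, which gives the first claim.

Fix values $w$ for the segments above $\ell$. Write $|0,w,z\rangle$ for the basis state whose first $\ell$ segments are zero. Let $C_\ell(w,z)$ be the set of points with upper segments $w$, arbitrary $v_1,\dots,v_\ell$, and low bits $z\oplus F_1v_1\oplus\dots\oplus F_\ell v_\ell$. For fixed $\ell$ these sets partition $Q$.

We show by induction that $A_\ell|0,w,z\rangle$ is supported on $C_\ell(w,z)$, and that a unique solution there has amplitude of modulus $\alpha_\ell$. This holds for $\ell=0$ with $\alpha_0=1$. For $\ell\ge1$, put
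$$|\psi_{w,z}\rangle=V_\ell|0,w,z\rangle=\frac14\sum_{u\in\{0,1\}^4}A_{\ell-1}|0,(u,w),z\oplus F_\ell u\rangle .$$
The sixteen terms are supported on disjoint sets with union $C_\ell(w,z)$. A unique solution therefore has amplitude of modulus $\alpha_{\ell-1}/4$. Moreover,
$$V_\ell R_\ell V_\ell^\dagger=2\sum_{w,z}|\psi_{w,z}\rangle\langle\psi_{w,z}|-I .$$
The states in this sum have disjoint supports. On vectors supported on $C_\ell(w,z)$, the operator is thus the reflection about $|\psi_{w,z}\rangle$. So $A_\ell$ performs one amplification step inside that set, and (A1) gives
$$\alpha_\ell=\sin\big(3\arcsin(\alpha_{\ell-1}/4)\big)=\tfrac34\,\alpha_{\ell-1}\big(1-\alpha_{\ell-1}^2/12\big).$$
The upper bound follows. For the lower bound,
$$\prod_{\ell\ge0}\big(1-\alpha_\ell^2/12\big)\ge1-\tfrac1{12}\sum_{\ell\ge0}(9/16)^\ell=\tfrac{17}{21}.\qquad∎$$

#### 3.2.2 Gate Complexity of Probe and Sweep

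*Proof of Lemma 1.* Probe performs one trial for each admissible $a$. It draws $F$ and $z$ uniformly and takes an integer $q\ge0$ with
$$\pi/4\le(2q+1)\arcsin\alpha_j\le3\pi/4.$$
Such a $q$ exists and is $O(1/\alpha_j)$. It prepares $(A_jR_jA_j^\dagger\mathcal O)^qA_j|0,z\rangle$, measures, and returns the outcome if one oracle call confirms it.

As in Lemma 6, $A_jR_jA_j^\dagger$ acts on vectors supported on $C_z$ as the reflection about $A_j|0,z\rangle$. By (A1), a unique solution in $C_z$ is returned with probability at least $1/2$.

The trial costs
$$O\big((a+1)3^j/\alpha_j\big)=O\big((a+1)2^{(n-a)/2}\big),$$
including the $O(n)$ operations for loading, measuring and resetting. The sum over $a$ is $O(2^{n/2})$.

Suppose some admissible $a$ has $2^a\ge2t$, and take the least one. Then $2^a<32t$. By (3), a given solution $x$ is the only solution in $C_z$ with probability at least
$$2^{-a}\big(1-(t-1)2^{-a}\big)\ge\frac1{64t}.$$
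This trial therefore returns $x$ with probability at least $1/(128t)$. If there is no such $a$, then $2^n<2t$. The trial $a=n$ tests a uniform point and returns $x$ with probability greater than $1/(2t)$.

One trial returns at most one point, so these probabilities add over $x\in X$. ∎

*Proof of Lemma 2.* Let $B=2^b$. Sweep *explores* each block in turn. To explore a subcube $P$ of dimension $b-h$ inside a block, it calls $\mathrm{Probe}(P)$ independently $\lceil128\ln(2\cdot4^h/\varepsilon)\rceil$ times. If nothing is returned, this exploration ends.

Otherwise it reports one returned solution $x$. The set $P\setminus\{x\}$ splits into one subcube of each dimension $0,\dots,b-h-1$, according to the highest bit at which a point differs from $x$. Each of these is explored recursively.

No subcube is explored twice and no solution is reported twice. If a solution is missed, all probes failed on the smallest explored subcube containing it. For a fixed subcube of dimension $b-h$ that contains a solution, Lemma 1 bounds the probability of this event by $\varepsilon/(2\cdot4^h)$. A block has $2^h$ subcubes of that dimension, so it fails with probability at most $\sum_{h\ge0}2^h\varepsilon/(2\cdot4^h)=\varepsilon$.

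Each block, and each reported solution, directly starts at most one exploration for each $h$. Including the changes of prefix, these cost at most
$$\sum_{h=0}^{b}O\big((h+\log(2/\varepsilon))\,2^{(b-h)/2}+b\big)=O\big(\sqrt B\log(2/\varepsilon)\big).\qquad∎$$

#### 3.2.3 Gate Complexity of Audit

The audit relies on the fact that different counts give noticeably different amplitudes after a random number of Grover iterations.

**Lemma 7.** *Let $0\le u<t\le2U$ be integers, and let $0<p\le1/t$. Put $\theta_k=\arcsin\sqrt{pk}$ and $T=\lceil\sqrt{32U/p}\,\rceil$. Let $J=|J_1-J_2|$, where $J_1,J_2$ are independent and uniform on $\{0,\dots,T-1\}$. Then*
$$\Pr\big[\,|\cos2J\theta_t-\cos2J\theta_u|\ge\tfrac12\,\big]\ge\tfrac1{16}.$$

*Proof.* We have $\sin(\theta_t-\theta_u)\sin(\theta_t+\theta_u)=p(t-u)\ge p$. Both factors are nonnegative and at most $\sin\theta_t+\sin\theta_u\le\sqrt{8Up}$. Hence both are at least $\sqrt{p/(8U)}\ge2/T$.

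For every real $\phi$,
$$\mathbb E\cos2J\phi=\Big|\frac1T\sum_{k=0}^{T-1}e^{2ik\phi}\Big|^2 .$$
This is nonnegative, and it is at most $(T\sin\phi)^{-2}$ when $\sin\phi\ne0$. Now expand
$$
\begin{aligned}
Y&=(\cos2J\theta_t-\cos2J\theta_u)^2\\
&=1+\tfrac12\cos4J\theta_t+\tfrac12\cos4J\theta_u-\cos2J(\theta_t-\theta_u)-\cos2J(\theta_t+\theta_u).
\end{aligned}
$$
It follows that $\mathbb EY\ge1-\frac14-\frac14=\frac12$. Since $Y\le4$, we get $\frac12\le\frac14+4\Pr[Y\ge\frac14]$. ∎

*Proof of Lemma 3.* Put $\kappa=\log_2K$, $U=K^{3/2}$ and $2^n=KB$. An address in the group consists of a cell index $c$ of $\kappa$ bits and a position of $n$ bits. Let $t_c$ be the number of solutions in cell $c$, and $u_c\le t_c$ the number recorded in $L$. Audit performs two tests.

**The sampling test.** Probe every light cell once, and raise an alarm if a solution outside $L$ is returned. This costs $O(K\sqrt{KB})$ and never raises an alarm in case (b). If a light cell has $t_c>2U$, more than half of its solutions are unlisted. Lemma 1 then gives an alarm with probability at least $1/256$.

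**The counting test.** Let $a$ be the least admissible integer with $a\ge7\kappa$, or $a=n$ if there is none. Thus $a=O(\kappa)$. Write $n=a+4j$ and draw one uniform matrix $F$ for all cells. Call a cell *separated* if its solutions lie in different cosets. If $a=n$, every cell is separated. Otherwise (3) applies, so in both cases
$$\Pr[\text{cell }c\text{ is not separated}]\le\tfrac12t_c^2K^{-7}.\tag{4}$$

Let $D$ apply Hadamard gates to the low $a$ bits and then apply $A_j$. Set $p=\alpha_j^22^{-a}$. By Lemma 6, in a separated cell the state $D|0^n\rangle$ has weight exactly $pt_c$ on solutions. Define
$$G=(2|0^n\rangle\langle0^n|-I)\,D^\dagger\mathcal OD .$$
This circuit preserves the cell index. By (A1), in a separated cell
$$\langle0^n|G^J|0^n\rangle=\cos2J\theta_{t_c}.\tag{5}$$

Draw one $J$ as in Lemma 7. For each light cell, the controller chooses an integer $0\le\nu_c\le K^3$ such that $\gamma_c=1-2\nu_c/K^3$ satisfies
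$$|\gamma_c-\cos2J\theta_{u_c}|\le2K^{-3}.\tag{6}$$
The angle is defined because $u_c\le\min\{U,2^n\}\le2^a$. Thus $\gamma_c$ is the amplitude that the list predicts.

Add a qubit $e$ and a register $g$ of $3\kappa$ qubits. Starting from zeros, a circuit $W$ acts as follows.

1. Apply Hadamard gates to $c$, $e$ and $g$.
2. If $e=0$, apply $G^J$.
3. If $e=1$, $c$ is light and $g<\nu_c$, flip the sign.
4. Apply Hadamard gates to $e$ and $g$.

Call a basis state *good* if $c$ is light, the position is $0^n$, $e=1$ and $g=0$. The signs in step 3 average to $\gamma_c$ over $g$. The good state with index $c$ therefore has amplitude
$$\frac{\langle0^n|G^J|0^n\rangle_c-\gamma_c}{2\sqrt K}.\tag{7}$$
Let $\beta^2$ be the total weight of good states.

The test makes two measurements, on separate preparations. The first follows $W$ alone. The second follows $W$ and $q$ amplification steps towards the good states, with $q$ uniform in $\{0,\dots,8\sqrt K-1\}$. An alarm is raised if either outcome is good.

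**Detection.** It remains to consider a light cell with $u_c<t_c\le2U$. By (4), it is separated with probability at least $1/2$. Also $t_c\le\min\{2U,2^n\}\le2^a$, so $pt_c\le1$ and Lemma 7 applies. Its event occurs, independently of $F$, with probability at least $1/16$. When both events occur, (5)–(7) give
$$\beta\ge\frac{1/2-2K^{-3}}{2\sqrt K}\ge\frac1{8\sqrt K}.$$
If $\beta^2\ge1/2$, the first measurement is good with probability at least $1/2$. Otherwise $\sin(2\arcsin\beta)\ge\beta$, and (A2) makes the second good with probability at least $1/4$. The alarm probability is thus at least $1/128$. Together with the sampling test, this proves (a).

**False alarms.** Suppose $t_c=u_c\le U$ for every light cell. By (4), some light cell is not separated with probability at most $K\cdot\frac12K^3\cdot K^{-7}=\frac12K^{-3}$. If all are separated, (5)–(7) give $\beta\le K^{-3}$. Since $|\sin(2q+1)\phi|\le(2q+1)|\sin\phi|$, the alarm probability is then at most $(1+256K)K^{-6}\le\frac12K^{-3}$. This proves (b).

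**Cost.** To control $G$, it suffices to control its reflection and its middle call to $\mathcal O$. Each controlled iteration costs $O((a+1)3^j)$. By Lemma 6, step 2 of $W$ therefore costs
$$O\big(\sqrt{U/p}\,(a+1)3^j\big)=O\big(\kappa\sqrt U\,2^{a/2}4^j\big)=O\big(\kappa K^{5/4}\sqrt B\big).$$
Step 3 goes through the light cells one at a time. For each, it tests the index, compares $g$ with the constant $\nu_c$, applies the sign and uncomputes. This takes $O(K\kappa)$ gates and $O(\kappa)$ work qubits.

The two reflections used to amplify $W$ likewise take $O(K\kappa+n)$ gates and $O(n)$ work qubits. There are $O(\sqrt K)$ amplification steps, so the total cost is $O(\kappa K^{7/4}\sqrt B)$. ∎

## 4 Optimality and Comparison

The comparison below is analytical, and no simulations are reported. No row assumes QRAM.

| Algorithm | Oracle calls | Other gates | Conditions |
|---|---|---|---|
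| BMGS, as stated in [3] | $O(\sqrt{sN})$ on average | $O(k)$ per call | segment oracles, $s\le d<r/k$ |
| de Graaf and de Wolf [2] | $O(\sqrt{sN})$ | $O(s^{3/2}\sqrt N\log N)$ | exact, bound on $s$ given |
| van Apeldoorn et al. [4] | $O(\sqrt{sN})$ | $O(\sqrt{sN}\log^3s\log N)$ | error $1/\mathrm{poly}(s)$ |
| **AMGS** | $O(\sqrt{sN})$ | $O(\sqrt{sN})$ | any unknown $s\ge1$, error down to $\exp(-s^{1/64})$ |

**Corollary 1.** *For $1\le s\le N$, the optimal worst-case cost of listing a set of at most $s$ solutions with error $1/3$ is $\Theta(\sqrt{sN})$. The same holds if only oracle calls, or only the other operations, are counted.*

*Proof.* Theorem 1 gives the upper bounds. For $1\le t\le N/2$, distinguishing $t-1$ solutions from $t$ with bounded error needs $\Omega(\sqrt{tN})$ queries [17]. A listing algorithm does this for $t=\min\{s,N/2\}$. Two oracle calls with no operation between them cancel, so an algorithm with $m$ other operations can be run with at most $m+1$ calls. ∎

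**Corollary 2.** *Theorem 1 remains true if the qubits lie on a line and every non-oracle gate must act on consecutive qubits.*

*Proof.* Place the oracle's target first, followed by the address qubits from lowest to highest. After each address qubit, insert a constant number of scratch qubits and of qubits reserved for $e$ and $g$. A gate within the first $w$ positions can be performed with $O(w)$ neighbouring gates, by swapping its qubits together and back.

Outside its recursive calls and oracle calls, $A_\ell$ uses only the first $O(a+\ell)$ positions. Its cost now satisfies $c_\ell\le3c_{\ell-1}+O((a+\ell)^2)$, so $c_j=O((a+1)^23^j)$. This also covers a reflection on $n=a+4j$ qubits. Since $\sum_a(a+1)^22^{-a/2}$ converges, Lemma 1 is unchanged. Sweep uses only one-qubit gates outside Probe, so Lemma 2 is unchanged too.

In the counting test, step 2 of $W$ gains a factor $O(\kappa)$. The remaining gates of one amplification step now cost $O((K\kappa+n)n)=O(\kappa K^{5/4}\sqrt B)$, because $n=\log_2(KB)$. Thus (1) gains at most a factor $\log K$, and the sum over stages still converges. ∎

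## 5 Discussion

AMGS saves gates in two ways. Wide diffusers are used geometrically less often than narrow ones, as in earlier single-solution algorithms. In addition, known solutions are never compared with an address in superposition. Sweep avoids them by its choice of subcubes, and Audit sees only one predicted amplitude per cell. Clustered solutions cause no difficulty, since heavy cells are few and can be swept with smaller blocks.

If $s$ is known exactly, repeating AMGS until $s$ solutions are listed gives zero error at expected cost $O(\sqrt{(s+1)N})$.

The result is asymptotic. Its constants are large and have not been optimized, and with our parameters the audit stages begin only at $\sigma=2^{32}$. We claim no advantage on small devices. The saving also concerns only the gates outside the oracle, so it matters most when the oracle is cheap.

### 5.1 Future Extension: Very Small Error

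The exponent $1/64$ is not optimized. For failure probabilities well below $\exp(-s^{1/64})$, the algorithms of [2, 4] can use fewer queries than AMGS. We leave open whether, given only an upper bound $s$, all solutions can be listed with certainty using $O(\sqrt{sN})$ gates and no QRAM.

## 6 Conclusions

Listing up to $s$ solutions of an unstructured search problem with bounded error costs $\Theta(\sqrt{sN})$, even when every elementary gate is counted. AMGS attains this bound with the standard oracle and logarithmically many qubits, without knowing the number or distribution of the solutions. The constant gate overhead per query previously known for a unique solution thus extends to complete multi-solution search.

## Appendix A: Grover Search

Let $|\psi\rangle=\sin\theta\,|\mathrm{good}\rangle+\cos\theta\,|\mathrm{bad}\rangle$ with $0\le\theta\le\pi/2$. An amplification step flips the sign of the good basis states and then applies $2|\psi\rangle\langle\psi|-I$.

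**(A1)** After $q$ steps the state is $\sin((2q+1)\theta)|\mathrm{good}\rangle+\cos((2q+1)\theta)|\mathrm{bad}\rangle$ [13]. Its inner product with $|\psi\rangle$ is $\cos2q\theta$.

**(A2)** If $q$ is uniform on $\{0,\dots,m-1\}$ and $m\ge1/\sin2\theta$, a measurement after $q$ steps is good with probability at least $1/4$ [18, Lemma 2].

**(A3)** The phase oracle and its controlled version cost $O(1)$: compute $f$, apply $Z$ or controlled-$Z$, and uncompute. A sign flip conditioned on equality or order between a $w$-bit register and a constant costs $O(w)$ gates, with $O(w)$ work qubits returned to zero. This includes $2|0^w\rangle\langle0^w|-I$ and its controlled version. These circuits are exact over our gate set, since $Z=HXH$.

## Appendix B: Analysis of the Error Probability of AMGS

*Proof of Lemma 5.* Consider the *unrestricted* run, in which the overflow rule and the limit on flags are deleted. The real run agrees with it until one of these rules applies. If the real run returns a wrong list, the unrestricted run must either finish with $L\ne\mathcal M$ or exceed a flag limit. We bound both probabilities.

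**Completeness.** We claim that whenever step 3 is reached with $K\le\sigma$, each subcube of size $KB$ is incomplete with probability at most $\varepsilon_K$. For $K=256$ this follows from Lemma 2 by a union bound over 256 blocks.

Now fix a group in stage $K$ and condition on the list before its audits. The group can be incomplete after the stage only in two ways.

- It had an incomplete light cell but was not flagged. By Lemma 3(a), this has probability at most $(1-1/256)^{\rho_K}\le\varepsilon_{K^2}/2$.
- A sweep of a selected cell missed a solution. These sweeps involve at most $K^{5/2}$ blocks, so Lemma 2 bounds the probability by $\varepsilon_{K^2}/2$.

This proves the claim for $K^2$.

Let $K_*$ be the final value of $K$, so that $K_*^4>\sigma$. A union bound shows that the final list is wrong with probability at most
$$\frac{\sigma}{K_*}\varepsilon_{K_*}=\sigma K_*^{-4}e^{-K_*^{1/16}}\le e^{-\sigma^{1/64}}.\tag{8}$$
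If no stage is executed, then $K_*=256$ and (8) follows directly from a union bound over the $\sigma$ blocks.

**Flags.** By the claim and Lemma 3(b), a given group is flagged in stage $K$ with probability at most
$$K\varepsilon_K+\rho_KK^{-3}\le2/K .$$
In the unrestricted run, the history of a group up to this point depends only on the coins and measurements used inside it. Registers are reset between calls, so the flags of different groups in one stage are independent.

Put $m=\sigma/K^2$ and $k=m/\sqrt K$. Since $K^4\le\sigma$, the number $k$ is an integer and $k\ge\sigma^{3/8}$. The probability of at least $k$ flags is at most
$$\binom mk\Big(\frac2K\Big)^k\le\Big(\frac{2e}{\sqrt K}\Big)^k\le e^{-k}\le e^{-\sigma^{3/8}} .$$
Stages occur only when $\sigma\ge2^{32}$, and there are at most $\log_2\sigma$ of them. Some limit is therefore exceeded with probability at most
$$(\log_2\sigma)\,e^{-\sigma^{3/8}}\le e^{-\sigma^{1/64}}.\tag{9}$$

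Adding (8) and (9) gives $2e^{-\sigma^{1/64}}$. This is at most $e^{-\sigma^{1/64}/4}$, because $\sigma\ge1$ and $e^{3/4}>2$. ∎
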